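# Opetopes as principal typings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curien, Ho Thanh and Mimram describe opetopes by two sequent calculi, one using names and one using addresses. Their main theorem puts the derivable sequents of each calculus in bijection with polynomial opetopes. We give a short proof of both bijections in which derivations are never permuted. A derivable named sequent is the most general typing of its shape, and so is unique up to renaming. The derivable unnamed sequents can be listed outright. The named calculus as printed in 2019 omits one equation, without which the theorem fails. We give a counterexample and restore the equation.

## 1. Introduction

### 1.1. Opetopes

An opetope is the shape of a cell with many inputs and one output [Baez and Dolan, 1998]. In dimensions 0 and 1 there are only the point and the arrow. From then on, an $n$-opetope is a tree of $(n-1)$-opetopes. We use the polynomial definition of [Kock et al., 2010].

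Two calculi for writing down these nested trees are given in [Curien et al., 2019], cited below as [CHM]. The triangle that composes two arrows is written

$$\alpha : g(y\leftarrow f)\multimap x\multimap\varnothing \qquad\text{and}\qquad \{[\,]\leftarrow\blacksquare,\ [*]\leftarrow\blacksquare\}$$

in the *named* system $\mathrm{Opt}^!$ and the *unnamed* system $\mathrm{Opt}^?$ respectively.

### 1.2. Generating opetopes

Each system has four rules. They produce the point, a tree without nodes, a tree with one node, and a tree with one more node. The main result of [CHM], theorems 3.2.22 and 4.2.4 there, is the following.

**Theorem.** *The polynomial $n$-opetopes are in bijection with*

1. *the derivable sequents of $\mathrm{Opt}^!$ that type an $n$-variable, up to renaming;*
2. *the derivable $n$-preopetopes of $\mathrm{Opt}^?$, compatibly with addresses, sources, targets and readdressing.*

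The obstacle is that a tree can be grown in many orders. The original proof permutes graftings and follows the effect on equations and addresses, through some twenty auxiliary statements. Ours has four.

For (1), we show that a derivable sequent maps uniquely to every well-formed term of the same shape. Two derivable sequents of the same shape then map to each other, and so differ by a renaming. For (2), we write down one sequent for each opetope and check that the rules act on these sequents as the constructors act on opetopes.

Statement (1) is false for the rules exactly as printed (example 1). We prove it with the missing equation restored, and with the handling of names made precise in section 3.1.3. Remark 11 says what holds without the correction, and shows that the correction creates no new sequent.

### 1.3. Plan

Section 2 recalls the definition of opetopes, which is the only thing we import. Sections 3 and 4 are independent. Each states one system and proves its equivalence with polynomial opetopes.

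### 1.4. Related works

The calculi and both codings are due to [CHM]. A journal version appeared as [Curien et al., 2022]. Our numbered references and our counterexample concern the 2019 text only. We know of no proof by other authors. The descriptions of opetopes in [Steiner, 2012] and [Uemura, 2025] are compared with that of [Kock et al., 2010], and we do not use them.

Most general unifiers and principal types come from [Robinson, 1965] and [Hindley, 1969]. Our principal typing property is a syntactic relative of the representability result [CHM, proposition 3.6.10], which comes there after the bijection. The context built in proposition 9 is an opetopic set. Its use of a large supply of cells to avoid repetitions resembles a device that we recall from [Hermida et al., 2001], and its contraction of subtrees follows the constellations of [Kock et al., 2010]. Section 4 condenses and reorganizes the original argument.

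## 2. Preliminaries

### 2.1. Polynomial functors and trees

A *polynomial functor* has colors and operations. Each operation has an output color and a finite set of colored inputs. A *tree* over it is a finite rooted tree, taken up to isomorphism, whose edges are decorated by colors and whose nodes are decorated by operations. The edges around each node are matched with the inputs and output of its operation.

We write $\mathsf I_i$ for the tree with a single edge, which is both root and leaf. We write $\mathsf Y_b$ for the tree with a single node, and $U\circ_l W$ for the grafting of $W$ on a leaf $l$ of $U$.

In a *polynomial monad* $M$, operations compose associatively and with units. Every tree $W$ then has a composite $\mathsf tW$, whose output color is that of the root. There is also a color-preserving *readdressing* bijection $\wp_W$ from the leaves of $W$ to the inputs of $\mathsf tW$.

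If a node $r$ of $U$ is decorated by $\mathsf tW$, the *substitution* $U\,\square_r\,W$ replaces $r$ by $W$, gluing the input $q$ of $r$ to the leaf $\wp_W^{-1}q$. If $W$ has no node, this deletes the unary node $r$.

The Baez–Dolan construction [Kock et al., 2010, section 3] gives a polynomial monad $M^+$. Its colors are the operations of $M$, and its operations are the trees over $M$. The inputs of a tree $W$ are its nodes, and its output is $\mathsf tW$. The units are the trees $\mathsf Y_b$, and composition is substitution.

### 2.2. Opetopes

Let $\mathfrak Z^0$ be the identity monad on sets and $\mathfrak Z^{n+1}=(\mathfrak Z^n)^+$. The set $\mathbb O_n$ of *$n$-opetopes* is the set of colors of $\mathfrak Z^n$. Thus $\mathbb O_0=\{\blacklozenge\}$ and $\mathbb O_1=\{\blacksquare\}$. For $n\ge2$, an $n$-opetope is a tree with nodes decorated in $\mathbb O_{n-1}$ and edges in $\mathbb O_{n-2}$. We regard $\blacksquare=\mathsf Y_\blacklozenge$ as a node without edges, with $\mathsf t\blacksquare=\blacklozenge$ and $\blacksquare\,\square\,\blacksquare=\blacksquare$.

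The following facts are the unit and associativity laws of these monads.

- **(T1)** $\mathsf t\,\mathsf I_\phi=\mathsf Y_\phi$ and $\mathsf t\,\mathsf Y_\psi=\psi$, with the evident readdressings.
- **(T2)** $\mathsf t(\nu\circ_l\mathsf Y_\psi)=\mathsf t\nu\ \square_{\wp_\nu l}\ \psi$. Readdressing sends a remaining leaf $k$ of $\nu$ to the node coming from $\wp_\nu k$. It sends the input $q$ of the new node to the node coming from the node $q$ of $\psi$.
- **(T3)** $U\,\square_r\,W$ has the same composite as $U$, and the same readdressing once their leaves are identified.

An opetope of positive dimension is either *degenerate*, that is of the form $\mathsf I_\phi$, or is $\mathsf Y_\psi$, or is $\nu\circ_l\mathsf Y_\psi$ with $\nu$ non degenerate. By *induction on opetopes* we mean induction on the dimension and then on the number of nodes.

## 3. Named approach

### 3.1. The system for opetopes

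**3.1.1. Syntax.** There are infinitely many variables of each dimension. A $0$-term is a $0$-variable. An $(n+1)$-term is either *degenerate*, written $\underline b$ with $b$ an $n$-variable, or has the form

$$y(z_1\leftarrow u_1,\dots,z_k\leftarrow u_k),\qquad k\ge0 .$$

Here the *head* $y$ is an $(n+1)$-variable, the $z_i$ are $n$-variables, and the $u_i$ are non degenerate $(n+1)$-terms. The order of the arguments is immaterial. The *nodes* of an $n$-term are its occurrences of $n$-variables. We say that $z\leftarrow c$ *occurs* in a term if the term contains $z\leftarrow u$ with $u$ of head $c$.

A type for an $n$-term is a list $s_1\multimap\cdots\multimap s_n\multimap\varnothing$, where $s_i$ is an $(n-i)$-term. A *context* is a set of variables, each given a type built from variables of that set. The first two entries of the type of $y$ are written $\mathsf sy$ and $\mathsf{ss}y$. The nodes of $\mathsf sy$ are the *inputs* of $y$. A sequent $E\triangleright\Gamma\vdash t:T$ consists of a set of equations between variables, a context, a term and a type.

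**3.1.2. Inference rules.**

$$\frac{}{\triangleright\ x:\varnothing\vdash x:\varnothing}\ \texttt{point}
\qquad
\frac{E\triangleright\Gamma\vdash x:T}{E\triangleright\Gamma\vdash\underline x:x\multimap T}\ \texttt{degen}$$

$$\frac{E\triangleright\Gamma\vdash t:T}{E\triangleright\Gamma,\ x:t\multimap T\vdash x:t\multimap T}\ \texttt{shift}$$

$$\frac{E\triangleright\Gamma\vdash t:s_1\multimap S\qquad F\triangleright\Upsilon\vdash x:X}{G\triangleright\Gamma\cup\Upsilon\vdash t(a\leftarrow x):s_1[\mathsf sx/a]\multimap S}\ \texttt{graft}$$

Throughout, $x$ is a variable, and in `shift` it is fresh. In `graft`, the term $t$ is non degenerate, $t$ and $x$ have the same dimension $n\ge1$, and $a$ is a node of $s_1$. For $n\ge2$ the rule requires $\mathsf sa=\mathsf{ss}x$.

The term $t(a\leftarrow x)$ is obtained by attaching $a\leftarrow x$ to the node of $t$ that has $a$ as an input.

For non degenerate $w$, the term $s_1[w/a]$ is obtained by replacing the subterm $a(z_1\leftarrow v_1,\dots,z_k\leftarrow v_k)$ by $w$, and attaching each $z_i\leftarrow v_i$ to the node of $w$ that has $z_i$ as an input. For $w=\underline b$, the node $a$ is deleted: a subterm $a(b\leftarrow v)$ becomes $v$, a bare argument $z\leftarrow a$ disappears, and the whole term $a$ becomes $\underline b$.

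The theory $G$ is $E\cup F$ together with the equation

$$b=z\qquad\text{if }\mathsf sx=\underline b\text{ and }z\leftarrow a\text{ occurs in }s_1.\tag{e}$$

**3.1.3. Conventions on names.** In [CHM], equal variables are interchangeable, and the premises of `graft` overlap only along the boundary being glued. We make these two points precise as follows.

First, contexts are *linear*: the inputs of a variable are pairwise distinct. Otherwise $z\leftarrow u$ would not specify an input. An *identification* is a dimension-preserving equivalence relation on variables whose quotient is again a linear context. In particular, identified variables have identified types. We replace each sequent by its quotient and drop $E$ from the notation. Two sequents are *equivalent* if they then differ by a renaming.

Second, the premises of `graft` share only what they must. We rename them apart, and divide $\Gamma+\Upsilon$ by the least identification under which $\mathsf sa=\mathsf{ss}x$ and the equations added by the rule hold. The rule applies when this identification exists. We shall prove that it exists whenever the shapes match, so linearity excludes no opetope.

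**3.1.4. A missing equation.**

**Example 1.** Take $f:x\multimap\varnothing$ and $g:y\multimap\varnothing$, and

$$\alpha:g(y\leftarrow f)\multimap x\multimap\varnothing,\qquad \beta:\underline x\multimap x\multimap\varnothing,\qquad\gamma:\underline y\multimap y\multimap\varnothing .$$

Starting from $\alpha$, graft $\beta$ on $f$ and then $\gamma$ on $g$. The source becomes $g$ and then $\underline y$, and the first step adds $x=y$. In the other order the source becomes $f$ and then $\underline x$. Each deleted node is then the head, so no equation is added.

Both derivations type $\alpha(f\leftarrow\beta,g\leftarrow\gamma)$, but only one identifies $x$ with $y$. After `shift` we have two inequivalent sequents for the same $3$-opetope. This contradicts proposition 3.2.20 and theorem 3.2.22 of [CHM] as printed.

The second derivation forgets that the output of $f$ was called $y$. That name can still be read from the term.

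**Definition 2.** Let $c$ be an input of a node $y$ of a term $t$. Its *output name* is

$$\operatorname{out}_t(c)=\begin{cases}z&\text{if }z\leftarrow c\text{ occurs in }\mathsf sy,\\ \operatorname{out}_t(a)&\text{if }c\text{ is the head of }\mathsf sy\text{ and the node }y\text{ is attached to the input }a.\end{cases}$$

It is undefined if this recursion reaches the head of $\mathsf sh$, where $h$ is the head of $t$.

From now on, `graft` also adds the equation

$$b=\operatorname{out}_t(a)\qquad\text{if }\mathsf sx=\underline b\text{ and }\operatorname{out}_t(a)\text{ is defined.}\tag{e$'$}$$

### 3.2. Equivalence with polynomial opetopes

**Definition 3** (Polynomial coding). The *shape* $y^\natural$ of a variable is $\blacklozenge$ in dimension $0$, and $[\![\mathsf sy]\!]$ otherwise. The *code* $[\![t]\!]\in\mathbb O_{n+1}$ of an $n$-term is defined as follows.

- $[\![\underline b]\!]=\mathsf I_{b^\natural}$.
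- $[\![y(z_1\leftarrow u_1,\dots,z_k\leftarrow u_k)]\!]$ is $\mathsf Y_{y^\natural}$ with each $[\![u_i]\!]$ grafted on the input $z_i$. This is defined when the $z_i$ are distinct inputs of $y$ and the decorations match.

The code of a sequent is the code of its term.

By linearity, a term of code $\omega$ is the same thing as a labeling of the nodes of $\omega$ by variables of the prescribed shapes. If $\omega$ is degenerate, we label its only edge instead. The input edges of a node labeled $y$ are labeled by the inputs of $y$. We call the nodes and labeled edges the *places* of the term.

**Definition 4.** Let $t$ be a term of positive dimension and of code $\omega$. Its *source* $\partial t$ is the term of code $\mathsf t\omega$ in which the node $\wp_\omega l$ carries the label of the leaf $l$ of $t$.

If $t$ has no leaf, then $\mathsf t\omega=\mathsf I_\phi$, and the head $h$ of $t$ satisfies $\mathsf t(h^\natural)=\mathsf{tt}\omega=\mathsf Y_\phi$. Hence $\mathsf sh$ has exactly one leaf, with label $b$ say, and we put $\partial t=\underline b$.

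In particular $\partial y=\mathsf sy$ and $\partial\underline b=b$. The *canonical type* $\tau$ is $\varnothing$ in dimension $0$, and otherwise

$$\tau(\underline b)=b\multimap\tau(b),\qquad\tau(t)=\partial t\multimap\tau(\mathsf sh)\quad\text{if }t\text{ has head }h .$$

**Definition 5.** A term $t$ is *well formed* if it has a code and, when its dimension is at least $2$, every $a\leftarrow y$ occurring in it satisfies:

- **(W1)** $\mathsf sa=\partial\mathsf sy$;
- **(W2)** $b=\operatorname{out}_t(a)$, if $\mathsf sy=\underline b$ and $\operatorname{out}_t(a)$ is defined.

A context, possibly infinite, is *well formed* if every $\mathsf sy$ is well formed and every $y$ has type $\tau(y)$.

A *morphism* of contexts is a dimension-preserving map $f$ on variables such that $\mathsf sf(y)=f(\mathsf sy)$. By linearity, $f(z)$ designates the same input of $f(y)$ as $z$ does of $y$. So, by induction on the dimension, $f$ preserves shapes and codes, and acts on a term by relabeling its places. It therefore commutes with $\partial$, $\tau$ and $\operatorname{out}$, and preserves well-formed terms. It makes two terms that have codes equal exactly when their codes agree and it identifies their labels place by place.

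**Lemma 6** (Unification). *Let $P$ be a set of pairs of variables of a well-formed context, all identified by some morphism $f$. Let $\sim$ be the least equivalence relation that contains $P$ and that relates the labels of $\mathsf sy$ and $\mathsf sy'$ place by place whenever $y\sim y'$. Then $\sim$ is the least identification containing $P$, and $f$ factors through the quotient.*

*Proof.* Any morphism that identifies the pairs in $P$ also identifies each pair added in generating $\sim$. Applied to $f$, this shows that related variables have the same shape, so the definition of $\sim$ makes sense. It also shows that distinct inputs of a variable are unrelated.

Thus $\mathsf s$ descends to the quotient, which is linear, and $\tau$ descends with it. So $\sim$ is an identification through which $f$ factors. It is the least one, since the quotient map of any identification is a morphism. ∎

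**Proposition 7** (Soundness). *Let $\Gamma\vdash t:T$ be derivable.*

1. *$\Gamma$ and $t$ are well formed, and $T=\tau(t)$.*
2. *The places of $t$ have distinct labels, and every variable of $\Gamma$ is reached from them by iterating $\mathsf s$.*
3. *If $t$ has dimension at least $2$ and head $h$, then $\partial t$ and $\mathsf sh$ have the same leaf labels, and $z=\operatorname{out}_t(c)$ whenever $z\leftarrow c$ occurs in $\partial t$.*

*Moreover, in an instance of `graft`, the variable $a$ labels a leaf $l$ of $t$, and $[\![t(a\leftarrow x)]\!]=[\![t]\!]\circ_l\mathsf Y_{x^\natural}$.*

*Proof.* We use induction on the derivation. For `point`, `degen` and `shift`, the claims follow directly from the definitions.

Consider `graft` in dimension $n$, and put $t'=t(a\leftarrow x)$. The new context is a quotient of $\Gamma+\Upsilon$, hence is well formed. By lemma 6, only variables of dimension at most $n-2$ are identified. So $a$, being a node of $s_1=\partial t$, labels a leaf $l$ of $t$ and no other place.

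The condition $\mathsf sa=\mathsf{ss}x=\partial\mathsf sx$ gives $a^\natural=\mathsf t(x^\natural)$, which is automatic for $n=1$. Hence $t'$ has the stated code. The same condition is (W1) for the new node, and (e′) is (W2), so $t'$ is well formed. Claim (2) is inherited from the premises.

It remains to compute the type. The second premise comes from `shift`, so the places of $\mathsf sx$ have distinct labels by (2). If $\mathsf sx$ is non degenerate, they stay distinct in the quotient: in dimension $n-2$ we only match the leaves of $\mathsf sx$ with the distinct inputs of $a$. The input $q$ of $a$ therefore names the leaf $\wp^{-1}q$ of $\mathsf sx$ and no other edge. It follows that $s_1[\mathsf sx/a]$ is the substitution of labeled trees

$$\partial t\ \square_{\wp l}\ \mathsf sx .$$

This also holds if $\mathsf sx$ is degenerate, since both operations then delete the node $a$.

An edge that is labeled before and after this substitution keeps its label, because (e) applies when two labeled edges merge. So the leaf labels remain those of $\mathsf sh$. By (T2), the nodes are labeled by the leaves of $t'$. Hence $s_1[\mathsf sx/a]=\partial t'$, including when $t'$ has no leaf. This proves (1) and the first half of (3).

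Finally, let $z\leftarrow c$ occur in $\partial t'$. If it comes from $\partial t$ or from $\mathsf sx$, then $z=\operatorname{out}_{t'}(c)$ by induction or by definition. Otherwise $c$ is the head of $\mathsf sx$ and $z\leftarrow a$ occurs in $\partial t$. Then $z=\operatorname{out}_t(a)=\operatorname{out}_{t'}(c)$. ∎

By (3), the equation (e) is a special case of (e′).

**Proposition 8** (Principal typing). *Let $u$ be a well-formed term in a well-formed context $\Delta$.*

1. *For every derivable $\Gamma\vdash t:T$ with $[\![t]\!]=[\![u]\!]$, there is a unique morphism $\Gamma\to\Delta$ sending $t$ to $u$.*
2. *If $[\![u]\!]=\nu\circ_l\mathsf Y_\psi$ with $\nu$ non degenerate, then `graft` applies at the leaf $l$ to any two derivable sequents of codes $\nu$ and $\mathsf Y_\psi$.*

*Proof.* A morphism as in (1) is prescribed on the labels of $t$, and its value on $y$ prescribes it on the labels of $\mathsf sy$. It is thus unique by proposition 7(2). We prove the rest by induction on the opetope $[\![u]\!]$.

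For (2), let the two sequents be $\Gamma\vdash t:T$ and $\Upsilon\vdash x:X$. Let $a$ and $a'$ be the labels of $l$ in $t$ and in $u$. Let $x'$ label the node of $u$ above $l$, and let $u_0$ be $u$ without that node. The terms $u_0$ and $x'$ are well formed. By induction there are morphisms $f:\Gamma\to\Delta$ and $g:\Upsilon\to\Delta$ with $f(t)=u_0$ and $g(x)=x'$. In particular $f(a)=a'$.

In dimension $1$ there is no equation to check. Otherwise (W1) gives

$$f(\mathsf sa)=\mathsf sa'=\partial\mathsf sx'=g(\mathsf{ss}x).$$

If $\mathsf sx=\underline b$ and $\operatorname{out}_t(a)$ is defined, (W2) gives

$$g(b)=\operatorname{out}_u(a')=f(\operatorname{out}_t(a)).$$

So the morphism $(f,g):\Gamma+\Upsilon\to\Delta$ satisfies all the equations of the rule. By lemma 6 the rule applies, and $(f,g)$ descends to a morphism sending $t(a\leftarrow x)$ to $u$.

This also proves (1) when the last rule is `graft`. The case of `point` is trivial. For `degen`, we have $u=\underline{x'}$ and apply the induction hypothesis to $x'$. For `shift`, the term $u$ is a variable. We apply the induction hypothesis to $\mathsf su$ and send the fresh variable to $u$. ∎

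To use (2), we need one well-formed term of each code.

**Proposition 9.** *There is a well-formed context in which every opetope of positive dimension is the code of a well-formed term.*

*Proof.* We build *cells* by induction on the dimension, starting with infinitely many $0$-cells of shape $\blacklozenge$. A cell $c$ of positive dimension will have a shape $c^\natural$, a source diagram $\mathsf sc$ of that shape, and a target cell $\mathsf tc$.

An *$n$-diagram* of shape $\omega\in\mathbb O_{n+1}$ is a labeling of all nodes and edges of $\omega$ by cells of the prescribed shapes. At a node labeled $c$, we require that the output edge carry $\mathsf tc$ and that the input edges carry the node labels of $\mathsf sc$. A $0$-diagram is just a $0$-cell.

A diagram $W$ of shape $\omega$ *fits* a cell $c$ of shape $\mathsf t\omega$ if its root carries $\mathsf tc$ and each leaf $l$ carries the label of the node $\wp_\omega l$ of $\mathsf sc$. Every $0$-diagram fits every $0$-cell. If $W$ fits $c$, it can be substituted for a node labeled $c$ in any diagram. By (T3), the result fits every cell that the original diagram fits.

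The $(n+1)$-cells are the triples $(W,c,i)$, where $W$ is an $n$-diagram with distinct node labels, $W$ fits $c$, and $i\in\mathbb N$. Such a cell has source $W$ and target $c$.

A diagram is determined by its underlying term. We identify the two, and give each cell its canonical type. The cells then form a linear context $\Delta$.

*Step 1: if $D$ is a diagram of positive dimension with root label $r$, then $\partial D$ is a diagram that fits $r$.* If $D$ has no node, this is (T1). Grafting a cell $x$ on a leaf of $D$ substitutes $\mathsf sx$ for a node of $\partial D$ labeled $\mathsf tx$. The result is a diagram fitting $r$, and it has the required shape and node labels by (T2). If it has no node, its label is the only input of $r$. This is the leaf label of $\mathsf sh$, for $h$ the head, because $\mathsf sh$ fits $r$. So it agrees with definition 4.

It follows that

$$D\text{ fits }c\iff \mathsf tc=r\ \text{ and }\ \mathsf sc=\partial D.\tag{$*$}$$

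Indeed, if $D$ fits $c$, then $\mathsf sc$ and $\partial D$ have the same shape and node labels. Both fit $r$, so they also agree when they have no node. The converse is the definition of $\partial D$.

*Step 2: every diagram is a well-formed term, so $\Delta$ is well formed.* If $a\leftarrow y$ occurs in a diagram, then $a=\mathsf ty$, so $\mathsf sy$ fits $a$. Now $(*)$ gives (W1).

The head $c$ of $\mathsf sy$ satisfies $\mathsf tc=\mathsf ta$. By the recursion of definition 2, every defined output name $\operatorname{out}(c)$ therefore equals $\mathsf tc$. If $\mathsf sy=\underline b$, then $b=\mathsf ta$, which gives (W2).

*Step 3: every opetope $\omega$ of positive dimension is the shape of a diagram with distinct labels.* This is clear for $\blacksquare$. Call a diagram *separated* if its node labels are distinct and any two edges with the same label lie on a common path to the root. By induction on the dimension, there is a separated diagram of shape $\mathsf t\omega$. So it suffices to prove the following by induction on the number of nodes of $\omega$.

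> For every separated $U$ of shape $\mathsf t\omega$, there is a diagram of shape $\omega$ with distinct labels whose leaves carry the node labels of $U$ through $\wp_\omega$. Its other labels can be chosen outside any given finite set.

If $\omega$ has no node, take the only node label of $U$.

Otherwise write $\omega=\nu\circ_l\mathsf Y_\psi$, allowing $\nu$ to be degenerate. By (T2), $U$ contains a subdiagram $W$ of shape $\psi$, with root label $r$ say. Its node labels are distinct, and so are its leaf labels. By step 1 and $(*)$, there are cells

$$a=(\partial W,r,i),\qquad x=(W,a,j).$$

If $W$ is a $0$-diagram, we take for $a$ any $0$-cell instead. There are infinitely many choices, so we take $a$ and $x$ outside $U$ and the given finite set.

Contract $W$ to a node labeled $a$. This gives a diagram $V$ of shape $\mathsf t\nu$. It is separated, since contraction either removes edges or splits one edge into two consecutive ones. Apply the induction hypothesis to $\nu$ and $V$, also avoiding $x$ and the labels of $U$. Then graft $x$ on the leaf $l$, which carries $a$. ∎

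**Theorem 10.** *The coding is a bijection from the derivable sequents typing an $n$-term, up to equivalence, to $\mathbb O_{n+1}$. In particular, $x\mapsto x^\natural$ is a bijection from the derivable sequents typing an $n$-variable, up to equivalence, to $\mathbb O_n$.*

*Proof.* The coding is defined by proposition 7, and it is invariant under renaming.

Two derivable sequents with the same code are both well formed, so proposition 8(1) gives morphisms in both directions. By uniqueness these are mutually inverse. They preserve canonical types, so the sequents are equivalent.

Surjectivity follows by induction on opetopes. The rule `point` gives the code $\blacksquare$. The rule `shift` gives $\mathsf Y_\psi$ from $\psi$, and `degen` gives $\mathsf I_\phi$ from $\mathsf Y_\phi$. By propositions 9 and 8(2), `graft` gives $\nu\circ_l\mathsf Y_\psi$ from $\nu$ and $\mathsf Y_\psi$.

Finally, a term has code $\mathsf Y_\psi$ exactly when it is a variable of shape $\psi$. ∎

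The inverse of the coding can thus be computed along any decomposition of an opetope. It is the map $[\![-]\!]^!$ of [CHM].

**Remark 11** (The rule without (e′)). We used (e′) only to prove (W2) for derivable sequents, and we used that only for injectivity. Without (e′), the coding is therefore still well defined and surjective. Moreover, by proposition 8(1), every derivable sequent maps onto the sequent that theorem 10 assigns to its code.

The latter sequent is itself derivable without (e′). In a term, the inputs where $\operatorname{out}$ is undefined form a path from the root. At most one variable with degenerate source is attached along this path. That variable has no inputs, so we may graft it last. Until then the head of $s_1$ stays on the path, so (e) applies whenever (e′) does. Building every term in this order makes (e′) redundant.

## 4. Unnamed approach

### 4.1. The system for opetopes

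**4.1.1. Preopetopes.** The only $0$-address is $*$, also written $[\,]$. An $(n+1)$-address is a finite list of $n$-addresses. A dot denotes concatenation.

The node of $\blacksquare$ has address $*$. In a higher opetope, the inputs of a node are the nodes of its decoration, so they have addresses by induction. The address of an edge is the list of inputs taken on the way from the root. A node has the address of its output edge.

The only $0$-preopetope is $\blacklozenge$. For $n\ge1$, an $n$-preopetope $\mathbf p$ is one of the following:

- a non empty finite family $\{p\leftarrow\mathsf s_p\mathbf p\}_{p\in\mathbf p^\bullet}$ of $(n-1)$-preopetopes, indexed by $(n-1)$-addresses;
- if $n\geq 2$, a degenerate expression $\{\!\{\mathbf q\}\!\}$, with $\mathbf q$ an $(n-2)$-preopetope.

We put $\mathbf p^\bullet=\varnothing$ if $\mathbf p$ is degenerate or is $\blacklozenge$.

**4.1.2. Inference rules.** A sequent has the form $\Gamma\vdash\mathbf p\to\mathbf t$, where $\Gamma$ is a set of pairs of addresses written as fractions.

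$$\frac{}{\vdash\blacklozenge\to\varnothing}\ \texttt{point}
\qquad
\frac{\Gamma\vdash\mathbf p\to\mathbf t}{\frac{[\,]}{[\,]}\vdash\{\!\{\mathbf p\}\!\}\to\{[\,]\leftarrow\mathbf p\}}\ \texttt{degen}
\qquad
\frac{\Gamma\vdash\mathbf p\to\mathbf t}{\big\{\frac{[p]}{p}\big\}_{p\in\mathbf p^\bullet}\vdash\{[\,]\leftarrow\mathbf p\}\to\mathbf p}\ \texttt{shift}$$

$$\frac{\Gamma,\frac lr\vdash\mathbf p\to\mathbf t\qquad\Upsilon\vdash\mathbf q\to\mathbf u}{\big\{\frac{k}{\chi j}\big\}_{\frac kj\in\Gamma},\ \big\{\frac{l\cdot[s]}{r\cdot s}\big\}_{s\in\mathbf q^\bullet}\ \vdash\ \mathbf p\cup\{l\leftarrow\mathbf q\}\to\mathbf t\,\square_r\,\mathbf q}\ \texttt{graft}$$

In `graft` we require $\dim\mathbf p=\dim\mathbf q+1\ge2$, and $l=p\cdot[q]$ with $\mathsf s_q\mathsf s_p\mathbf p=\mathbf u$. The map $\chi$ sends $r\cdot[y]\cdot r'$ to $r\cdot x\cdot r'$ when $\frac xy\in\Upsilon$, and fixes all other addresses. Finally,

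$$\mathbf t\,\square_r\,\mathbf q=\{\chi j\leftarrow\mathsf s_j\mathbf t\}_{j\in\mathbf t^\bullet\setminus\{r\}}\ \cup\ \{r\cdot s\leftarrow\mathsf s_s\mathbf q\}_{s\in\mathbf q^\bullet},$$

except that the result is $\mathbf q$ when this family is empty. This formula merges the cases of [CHM, definition 4.1.6]. It includes the case where $\mathbf t$ has one node and $\mathbf q$ is non degenerate, which is not listed there but is used in the examples.

A preopetope $\mathbf p$ is *derivable* if some sequent $\Gamma\vdash\mathbf p\to\mathbf t$ is.

### 4.2. Equivalence with polynomial opetopes

Put $\ulcorner\blacklozenge\urcorner=\blacklozenge$ and $\ulcorner\mathsf I_\phi\urcorner=\{\!\{\ulcorner\phi\urcorner\}\!\}$. For any other opetope, put $\ulcorner\omega\urcorner=\{p\leftarrow\ulcorner\mathsf s_p\omega\urcorner\}$, where $p$ ranges over the node addresses and $\mathsf s_p\omega$ is the decoration at $p$. Define

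$$S(\omega)=\big(\wp_\omega\vdash\ulcorner\omega\urcorner\to\ulcorner\mathsf t\omega\urcorner\big).$$

Here $\wp_\omega$ stands for its graph, which is empty in dimensions $0$ and $1$, and $\ulcorner\mathsf t\blacklozenge\urcorner$ means $\varnothing$.

**Theorem 12.** *The map $\ulcorner-\urcorner$ is injective, and the derivable sequents of $\mathrm{Opt}^?$ are exactly the $S(\omega)$. Hence $\ulcorner-\urcorner$ is a bijection from $\mathbb O_n$ to the derivable $n$-preopetopes, and each of these has a unique derivable sequent. The bijection preserves node and leaf addresses, sources, targets and readdressing.*

*Proof.* A tree with nodes is determined by their addresses and decorations. A tree without nodes is determined by the decoration of its edge. Injectivity follows by induction on the dimension.

The rule `point` gives $S(\blacklozenge)$. By (T1), `degen` and `shift` send $S(\psi)$ to $S(\mathsf I_\psi)$ and $S(\mathsf Y_\psi)$.

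Now take $S(\nu)$ and $S(\psi)$ as premises of `graft`. By injectivity, the side conditions say exactly that $\nu$ is non degenerate, that $\nu\circ_l\mathsf Y_\psi$ is defined, and that $r=\wp_\nu l$. We read off the addresses in $\mathsf t\nu\,\square_r\,\psi$ by walking from the root.

- The node $s$ of $\psi$ is found at $r\cdot s$.
- A path that used to leave the node $r$ by its input $y$ now crosses $\psi$ to the leaf $\wp_\psi^{-1}y$.
- All other paths are unchanged.

So the node $j\ne r$ of $\mathsf t\nu$ is found at $\chi j$. If no node is left, the tree is $\psi$. By (T2), the conclusion of the rule is $S(\nu\circ_l\mathsf Y_\psi)$.

Induction on derivations now shows that every derivable sequent is some $S(\omega)$. Induction on opetopes shows that every $S(\omega)$ is derivable. The preservation statements are read off the definition of $S(\omega)$. ∎

## 5. Conclusion

Both equivalences follow from the laws (T1)–(T3), and the order of the graftings never has to be examined. An unnamed sequent is the record of an opetope, its target and its readdressing. A named sequent, once (e′) is restored, is the most general well-formed naming of an opetope. We have not treated the further systems of [CHM] for opetopic sets.
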